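\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Av}{\mathcal{A}}

\title[Logarithmic Dynamics from Reflection Symmetry]{Sharp Logarithmic Quantum Dynamics from Reflection Symmetry Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang recently showed that the phase-uniform logarithmic upper bounds on the position moments of quasiperiodic Schr\"odinger operators are sharp. Their lower bound applies to even potentials whose eigenfunctions satisfy a two-center localization estimate, called reflective SULE. We give a short proof that uses no eigenfunctions. For a reflection-symmetric potential, the difference between the probabilities at two mirror sites is the time derivative of a bounded function, so it averages out. The localization hypothesis is therefore unnecessary: the lower bound holds for every continuous even sampling function, every irrational frequency, and a dense $G_{\delta}$ set of phases.
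\end{abstract}

\maketitle

\section{Introduction}

This paper concerns lower bounds on quantum transport for the operator
\begin{equation}\label{H}
    [H\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)
\end{equation}
on $\ell^{2}(\mathbb{Z})$, where $V$ is real and bounded. When $V(n)=v(\theta+n\alpha)$ for a function $v$ on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, we denote the operator by $H_{\theta}$. The quantities of interest are the moments of order $p>0$ and their Abel averages,
\begin{equation*}
    \langle|X_{\theta}|^{p}\rangle(t)=\sum_{n\in\mathbb{Z}}|n|^{p}|\langle\delta_{n},e^{-itH_{\theta}}\delta_{0}\rangle|^{2},
    \qquad
    \langle|\widetilde{X}_{\theta}|^{p}\rangle(T)=\Av_{T}\big[\langle|X_{\theta}|^{p}\rangle\big],
\end{equation*}
where, for a function $g$ of time,
\begin{equation*}
    \Av_{T}[g]\coloneqq\frac{2}{T}\int_{0}^{\infty}e^{-2t/T}g(t)\,\mathrm{d}t.
\end{equation*}
General background can be found in \cite{DF}.

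\subsection{From reflective SULE to reflection symmetry}

Reflection symmetry is a classical obstruction to localization. Jitomirskaya and Simon \cite{JS} used it, through a Wronskian argument, to exclude eigenvalues of even almost periodic operators for a dense $G_{\delta}$ set of phases. Jitomirskaya, Liu, and Mi \cite{JLM} proved that it can also destroy the semi-uniform localization of eigenfunctions (SULE) introduced in \cite{RJLS}. The physical mechanism is tunneling between a region and its mirror image, as in a double well; see \cite{DIKR} for symmetric random potentials.

Liu and Wang \cite{LW} turned this mechanism into a lower bound on the moments. They assume that $v$ is even and that $H_{-\alpha/2}$ has reflective SULE, that is, an eigenbasis whose members decay semi-uniformly away from two mirror-image centers. They count these centers, select the eigenfunctions that carry the initial state, separate their eigenvalues, and estimate the spectral expansion of the wavepacket. To check the hypothesis for the almost Mathieu operator, they invoke localization at completely resonant phases and sharp eigenfunction estimates.

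We apply the symmetry directly to the time-dependent equation. This removes all of the steps just listed, together with the hypothesis on the eigenfunctions.

\subsection{Sharp quantum dynamics}

Our main result is \cite[Theorem 1.1]{LW} without the assumption of reflective SULE, and with an explicit constant.

\begin{theorem}\label{main}
Suppose that $v\in C(\mathbb{T},\mathbb{R})$ is even and $\alpha$ is irrational, and put $B=3+2\|v\|_{C^{0}}$. There is a dense $G_{\delta}$ set $\Theta\subseteq\mathbb{T}$ with the following property. Each $\theta\in\Theta$ admits sequences $t_{j}\to\infty$ and $T_{j}\to\infty$ such that, for all $p>0$ and all $j$,
\begin{equation}\label{lower}
    \langle|X_{\theta}|^{p}\rangle(t_{j})\geqslant c_{p}(\ln t_{j})^{p},
    \qquad
    \langle|\widetilde{X}_{\theta}|^{p}\rangle(T_{j})\geqslant c_{p}(\ln T_{j})^{p},
\end{equation}
where $c_{p}=\frac{1}{12}(4\ln B)^{-p}$.
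\end{theorem}

In the opposite direction, power-logarithmic upper bounds that are uniform in the phase were obtained in \cite{JP,SS,Liu}. Write $\alpha\in\mathrm{DC}$ if $\inf_{k\neq0}|k|^{\kappa}\|k\alpha\|_{\mathbb{T}}>0$ for some $\kappa>1$, and let $L(E)$ be the Lyapunov exponent. For $\alpha\in\mathrm{DC}$, analytic $v$, and positive $L$, Liu \cite{Liu} proved the bound $(\ln t)^{p+\varepsilon}$, which we recall as Theorem~\ref{upper}. As in \cite{LW}, comparison with this known bound determines the growth exponent. We obtain \cite[Theorem 1.2]{LW}, again without reflective SULE.

\begin{theorem}\label{sharp}
Suppose that $v\in C^{\omega}(\mathbb{T},\mathbb{R})$ is even, $\alpha\in\mathrm{DC}$, and $L>0$ on the spectrum. Then, for all $p>0$,
\begin{equation}\label{exponent}
    \limsup_{t\to\infty}\frac{\ln\sup_{\theta}\langle|X_{\theta}|^{p}\rangle(t)}{p\ln\ln t}
    =\lim_{T\to\infty}\frac{\ln\sup_{\theta}\langle|\widetilde{X}_{\theta}|^{p}\rangle(T)}{p\ln\ln T}=1.
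\end{equation}
\end{theorem}

The result for the almost Mathieu operator, \cite[Theorem 1.3]{LW}, is now a special case.

\begin{theorem}\label{amo}
Let $v(\theta)=2\lambda\cos2\pi\theta$. The conclusion of Theorem~\ref{main} holds for every $\lambda\in\mathbb{R}$ and every irrational $\alpha$. If $\lambda>1$ and $\alpha\in\mathrm{DC}$, then \eqref{exponent} holds for all $p>0$.
\end{theorem}

\subsection{Idea of the proof}

Let $V(n)=V(1-n)$, and let $\psi_{t}$ be a normalized solution of $i\partial_{t}\psi_{t}=H\psi_{t}$. We show that $|\psi_{t}(n)|^{2}-|\psi_{t}(1-n)|^{2}$ is the time derivative of a function of size at most $B^{2n}$. Averaged over a time $B^{4k}$, the interval $[1,2k-1]$ and its mirror image thus carry nearly equal mass. They are disjoint, so neither carries much more than one half. A wavepacket started at the midpoint $k$ must therefore send a fixed fraction of its mass to distance at least $k$. We never need to know where that mass goes, which is why localization plays no role. Translation and Baire's theorem finish the proof.

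Several ingredients come from earlier work. The use of translates of the phase $-\alpha/2$, the perturbation in the phase, and the passage from averaged to unaveraged moments follow \cite{LW}. The identity \eqref{current} below is the usual continuity equation. Applied to an even and an odd solution, it is a time-dependent counterpart of the Wronskian computation in \cite[Lemma 3.2]{LW}. Lemma~\ref{poly} is the standard orthogonal polynomial construction for half-line Jacobi matrices, and the genericity argument is of the kind used in \cite{JS}. The new step is Lemma~\ref{mirror}.

\section{Estimate at mirror sites}

In this section, $H$ is any operator \eqref{H} and $B$ is any constant such that
\begin{equation}\label{sym}
    V(1-n)=V(n)\quad\text{for all }n\in\mathbb{Z},\qquad B\geqslant3+2\|V\|_{\infty}.
\end{equation}
Then $H$ commutes with the reflection $[Rf](n)=f(1-n)$. We call $f\in\ell^{2}(\mathbb{Z})$ even if $Rf=f$ and odd if $Rf=-f$. Polynomials in $H$ preserve both classes.

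We first move the evaluation of an even or odd vector from site $n$ to site $1$.

\begin{lemma}\label{poly}
For each $n\geqslant1$ there are operators $P_{n}^{+}$ and $P_{n}^{-}$, both polynomials in $H$, such that $\|P_{n}^{\pm}\|\leqslant B^{n-1}$ and
\begin{equation}\label{evaluation}
    f(n)=[P_{n}^{\pm}f](1)\qquad\text{whenever }Rf=\pm f.
\end{equation}
\end{lemma}

\begin{proof}
Set
\begin{equation*}
    P_{0}^{\pm}=\pm\mathrm{I},\qquad P_{1}^{\pm}=\mathrm{I},\qquad
    P_{n+1}^{\pm}=P_{n}^{\pm}\,(H-V(n)\mathrm{I})-P_{n-1}^{\pm}.
\end{equation*}
Then \eqref{evaluation} holds for $n=0,1$. Suppose it holds for $n-1$ and $n$, and let $Rf=\pm f$. The vector $g=(H-V(n)\mathrm{I})f$ has the same parity as $f$, so
\begin{equation*}
    f(n+1)=g(n)-f(n-1)=[P_{n}^{\pm}g](1)-[P_{n-1}^{\pm}f](1)=[P_{n+1}^{\pm}f](1).
\end{equation*}
Since $\|H-V(n)\mathrm{I}\|\leqslant B-1$, we have $\|P_{n+1}^{\pm}\|\leqslant B\max\{\|P_{n}^{\pm}\|,\|P_{n-1}^{\pm}\|\}$, and the norm bound follows by induction.
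\end{proof}

\begin{lemma}\label{mirror}
Let $\psi_{t}=e^{-itH}\psi$ with $\|\psi\|=1$. For all $n\geqslant1$ and $T>0$,
\begin{equation*}
    \Big|\Av_{T}\big[|\psi_{t}(n)|^{2}-|\psi_{t}(1-n)|^{2}\big]\Big|\leqslant\frac{B^{2n}}{T}.
\end{equation*}
\end{lemma}

\begin{proof}
Define
\begin{equation*}
    u_{t}=P_{n}^{+}(\psi_{t}+R\psi_{t}),\qquad w_{t}=P_{n}^{-}(\psi_{t}-R\psi_{t}).
\end{equation*}
Both solve $i\partial_{t}f=Hf$, because $R$ and $P_{n}^{\pm}$ commute with $H$. Moreover, $u_{t}$ is even, $w_{t}$ is odd, and both have norm at most $2B^{n-1}$. By \eqref{evaluation},
\begin{equation}\label{values}
    u_{t}(1)=\psi_{t}(n)+\psi_{t}(1-n),\qquad w_{t}(1)=\psi_{t}(n)-\psi_{t}(1-n).
\end{equation}

Consider their overlap on the right half-line,
\begin{equation*}
    F(t)=\sum_{m\geqslant1}u_{t}(m)\overline{w_{t}(m)}.
\end{equation*}
By the Cauchy--Schwarz inequality, $|F(t)|\leqslant4B^{2n-2}$. As $H$ is bounded, $u_{t}$ and $w_{t}$ are continuously differentiable in $\ell^{2}(\mathbb{Z})$, and
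\begin{equation}\label{current}
\begin{split}
    iF'(t)&=\sum_{m\geqslant1}\Big([Hu_{t}](m)\overline{w_{t}(m)}-u_{t}(m)\overline{[Hw_{t}](m)}\Big)\\
    &=u_{t}(0)\overline{w_{t}(1)}-u_{t}(1)\overline{w_{t}(0)}\\
    &=2u_{t}(1)\overline{w_{t}(1)}.
\end{split}
\end{equation}
In the second equality, the potential terms cancel and the remaining sum telescopes. The third uses $u_{t}(0)=u_{t}(1)$ and $w_{t}(0)=-w_{t}(1)$. Taking real parts and using \eqref{values}, we get
\begin{equation*}
    |\psi_{t}(n)|^{2}-|\psi_{t}(1-n)|^{2}=\tfrac{1}{2}\operatorname{Re}\big(iF'(t)\big).
\end{equation*}
Finally, integration by parts and $B\geqslant3$ give
\begin{equation*}
    \tfrac{1}{2}\big|\Av_{T}[F']\big|=\frac{|\Av_{T}[F]-F(0)|}{T}\leqslant\frac{8B^{2n-2}}{T}\leqslant\frac{B^{2n}}{T}.\qedhere
\end{equation*}
\end{proof}

\section{Lower bound at resonant phases}

Let $v$, $\alpha$, and $B$ be as in Theorem~\ref{main}. For integers $k\geqslant0$, put
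\begin{equation*}
    \theta_{k}=-\frac{\alpha}{2}+k\alpha,\qquad
    M_{\theta,k}(t)=\sum_{|n|\geqslant k}|\langle\delta_{n},e^{-itH_{\theta}}\delta_{0}\rangle|^{2}.
\end{equation*}
Note that $0\leqslant M_{\theta,k}\leqslant1$ and
\begin{equation}\label{markov}
    \langle|X_{\theta}|^{p}\rangle(t)\geqslant k^{p}M_{\theta,k}(t).
\end{equation}

\begin{proposition}\label{escape}
If $k\geqslant1$ and $T\geqslant B^{4k}$, then $\Av_{T}[M_{\theta_{k},k}]\geqslant\frac{7}{16}$.
\end{proposition}

\begin{proof}
Since $v$ is even, the potential $V(n)=v((n-\frac{1}{2})\alpha)$ of $H_{\theta_{0}}$ satisfies \eqref{sym}. Let $\psi_{t}=e^{-itH_{\theta_{0}}}\delta_{k}$, and set
\begin{equation*}
    a=\sum_{n=1}^{2k-1}\Av_{T}\big[|\psi_{t}(n)|^{2}\big],\qquad
    b=\sum_{n=1}^{2k-1}\Av_{T}\big[|\psi_{t}(1-n)|^{2}\big].
\end{equation*}
The two sums involve disjoint sets of sites, so $a+b\leqslant1$. By Lemma~\ref{mirror},
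\begin{equation*}
    a-b\leqslant\frac{1}{T}\sum_{n=1}^{2k-1}B^{2n}\leqslant\frac{B^{4k}}{(B^{2}-1)T}\leqslant\frac{1}{8}.
\end{equation*}
Hence $a\leqslant\frac{9}{16}$. The potential of $H_{\theta_{k}}$ is $V(\cdot+k)$, so $\langle\delta_{n},e^{-itH_{\theta_{k}}}\delta_{0}\rangle=\psi_{t}(n+k)$. Since $|n|<k$ means $1\leqslant n+k\leqslant2k-1$, we conclude that $\Av_{T}[M_{\theta_{k},k}]=1-a\geqslant\frac{7}{16}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Lower bound for generic phases}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k\geqslant1$, let $\tau_{k}=B^{4k}$, and define
\begin{equation*}
    U_{k}=\big\{\theta\in\mathbb{T}:\Av_{\tau_{k}}[M_{\theta,k}]>\tfrac{1}{3}\big\},\qquad
    \Theta=\bigcap_{N\geqslant1}\bigcup_{k\geqslant N}U_{k}.
\end{equation*}
Because $v$ is uniformly continuous, $H_{\theta}$ is norm continuous in $\theta$, and so is $e^{-itH_{\theta}}$ for each $t$. By dominated convergence, $\Av_{\tau_{k}}[M_{\theta,k}]$ is continuous in $\theta$. Thus $U_{k}$ is open, and it contains $\theta_{k}$ by Proposition~\ref{escape}. Since $\alpha$ is irrational, $\{\theta_{k}:k\geqslant N\}$ is dense for every $N$. By Baire's theorem, $\Theta$ is a dense $G_{\delta}$ set.

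Given $\theta\in\Theta$, choose $k_{j}\to\infty$ with $\theta\in U_{k_{j}}$, and put $T_{j}=\tau_{k_{j}}$. Then $k_{j}=\ln T_{j}/(4\ln B)$, and averaging \eqref{markov} gives
\begin{equation*}
    \langle|\widetilde{X}_{\theta}|^{p}\rangle(T_{j})\geqslant\tfrac{1}{3}k_{j}^{p}\geqslant c_{p}(\ln T_{j})^{p}.
\end{equation*}

In the average $\Av_{T_{j}}$, the times outside $[T_{j}/20,T_{j}]$ have total weight $1-e^{-1/10}+e^{-2}<\frac{1}{4}$. Since $M_{\theta,k_{j}}\leqslant1$, some $t_{j}\in[T_{j}/20,T_{j}]$ satisfies $M_{\theta,k_{j}}(t_{j})\geqslant\frac{1}{3}-\frac{1}{4}=\frac{1}{12}$. Then $t_{j}\to\infty$ and $1<t_{j}\leqslant T_{j}$, so \eqref{markov} yields
\begin{equation*}
    \langle|X_{\theta}|^{p}\rangle(t_{j})\geqslant\tfrac{1}{12}k_{j}^{p}\geqslant c_{p}(\ln t_{j})^{p}.
\end{equation*}
Neither sequence depends on $p$, and \eqref{lower} is proved.
\end{proof}

\subsection{The logarithmic exponent}

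We use the following upper bound, which is \cite[Theorem 4.4]{Liu} for the initial state $\delta_{0}$. Its uniformity in the phase is \cite[Remark 3]{Liu}. The numbering refers to the arXiv version.

\begin{theorem}[Liu]\label{upper}
Suppose that $v\in C^{\omega}(\mathbb{T},\mathbb{R})$, $\alpha\in\mathrm{DC}$, and $L(E)>0$ for all $E\in\mathbb{R}$. Given $p,\varepsilon>0$, there is $T_{*}$ such that, for all $\theta\in\mathbb{T}$ and $t,T\geqslant T_{*}$,
\begin{equation*}
    \langle|X_{\theta}|^{p}\rangle(t)\leqslant(\ln t)^{p+\varepsilon},\qquad
    \langle|\widetilde{X}_{\theta}|^{p}\rangle(T)\leqslant(\ln T)^{p+\varepsilon}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The Lyapunov exponent is always positive off the spectrum (see \cite{DF}), so Theorem~\ref{upper} applies. As $\varepsilon$ is arbitrary, both quotients in \eqref{exponent} have upper limit at most $1$. By Theorem~\ref{main}, the first has upper limit at least $1$. For the second, let $T\geqslant B^{4}$ and $k=\lfloor\ln T/(4\ln B)\rfloor$. Proposition~\ref{escape} and \eqref{markov} give
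\begin{equation*}
    \sup_{\theta}\langle|\widetilde{X}_{\theta}|^{p}\rangle(T)\geqslant\langle|\widetilde{X}_{\theta_{k}}|^{p}\rangle(T)\geqslant\frac{7}{16}\bigg\lfloor\frac{\ln T}{4\ln B}\bigg\rfloor^{p}.
\end{equation*}
Hence the second quotient has lower limit at least $1$.
\end{proof}

\subsection{The almost Mathieu operator}

\begin{proof}[Proof of Theorem~\ref{amo}]
The function $2\lambda\cos2\pi\theta$ is even and analytic, so Theorem~\ref{main} applies. If $\lambda>1$, Herman's inequality \cite{Her} gives $L(E)\geqslant\ln\lambda>0$ for all $E$. For $\alpha\in\mathrm{DC}$, Theorem~\ref{sharp} then yields \eqref{exponent}.
\end{proof}

\end{document}
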